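\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mix}{\mathrm{mix}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\subjclass[2020]{Primary 42B05, 42A16; Secondary 42A55, 46E35.}
\keywords{Fourier coefficients, directional moduli of smoothness, anisotropic Lipschitz classes, absolute convergence}

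\title[A universal Kahane--Katznelson--de Leeuw theorem]{A universal Kahane--Katznelson--de Leeuw theorem and absolute convergence in anisotropic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $g\in L^2(\T^d)$ admits a single continuous function $f$ with $|\widehat f(n)|\ge|\widehat g(n)|$ whose uniform moduli of smoothness are equivalent to the $L^2$ moduli of $g$, simultaneously for all orders of differences, all orders of derivatives, and all directions. Saucedo and Tikhonov had obtained this for the isotropic modulus and one fixed pair of orders. As an application, we determine which anisotropic Lipschitz classes of power-logarithmic smoothness consist of absolutely convergent Fourier series. Lastly, we show that the theorem fails for individual differences and for mixed moduli.
\end{abstract}

\maketitle

\section{Introduction and main results}

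\subsection{One majorant for all orders and all directions}
Let $\T^d=\R^d/\Z^d$, and call $f$ a \emph{majorant} of $g$ if
$$|\widehat f(n)|\ge|\widehat g(n)|,\qquad n\in\Z^d.$$
By the theorem of Kahane, Katznelson and de Leeuw \cite{KKL}, each $g\in L^2(\T^d)$ has a continuous majorant with $\norm f_\infty\lesssim\norm g_2$. Nazarov \cite{Naz} extended this to general systems of functions, and majorants with restricted spectrum are studied in \cite{Kis88,KST}. Kislyakov \cite{Kis88,Kis24} showed that a function in $W^{l,2}(\T^d)$ has a majorant in $C^l(\T^d)$.

The strongest result on smooth majorants that we know of is due to Saucedo and Tikhonov. Write $\Delta_hf=f-f(\cdot+h)$ and
$$\omega_r(D^lf,t)_q=\sup_{|h|<t,\ |\alpha|=l}\norm{\Delta_h^r\partial^\alpha f}_q .$$

\begin{theorem}[{\cite[Th. 1.3]{ST}}]\label{th:ST}
Fix $r\in\N$ and $l\in\N_0$. Each $g\in W^{l,2}(\T^d)$ has a majorant $f\in C^l(\T^d)$ with $\omega_r(D^lf,t)_\infty\approx\omega_r(D^lg,t)_2$ for $t>0$.
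\end{theorem}

This theorem has two limitations. First, $f$ depends on $r$ and $l$: it is assembled from frequency blocks determined by $\omega_r(D^lg,\cdot)_2$, and nothing is asserted about its other moduli. Second, the modulus sees only the worst direction, so any additional regularity of $g$ along a line or a subspace may be lost. We remove both limitations at once, using moduli attached to arbitrary star-shaped sets.

\begin{definition}
Let $r,l\in\N_0$, $1\le q\le\infty$, and $f\in L^q(\T^d)$. For $v\in\R^d$ put $\partial_v=\ip v\nabla$.
\begin{itemize}
\item[$(i)$] A non-empty bounded set $K\subset\R^d$ is star-shaped if $tK\subset K$ for $0\le t\le1$.
\item[$(ii)$] For such $K$, we set
$$\Omega_{r,l}(f,K)_q:=\sup_{h,v_1,\dots,v_l\in K}\norm{\Delta_h^r\,\partial_{v_1}\cdots\partial_{v_l}f}_q .$$
Derivatives are distributional, and a distribution outside $L^q$ has infinite norm. In particular, $\Omega_{0,0}(f,K)_q=\norm f_q$.
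\item[$(iii)$] The modulus of smoothness in the direction $v$ is
$$\omega_r^v(f,t)_q:=\sup_{0\le\tau\le t}\norm{\Delta^r_{\tau v}f}_q .$$
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
Every $g\in L^2(\T^d)$ has a majorant $f\in C(\T^d)$ such that, for all $r,l\in\N_0$ and all star-shaped $K\subset\R^d$,
\begin{equation}\label{eq:main}
\Omega_{r,l}(g,K)_2\le\Omega_{r,l}(f,K)_\infty\le C(d,r,l)\,\Omega_{r,l}(g,K)_2 .
\end{equation}
Moreover, $\partial_{v_1}\cdots\partial_{v_l}f$ is continuous whenever $\partial_{v_1}^lg,\dots,\partial_{v_l}^lg\in L^2(\T^d)$.
\end{theorem}

For balls and segments one has
$$\Omega_{r,l}(f,\{|h|<t\})_q\approx t^l\omega_r(D^lf,t)_q,\qquad \Omega_{r,l}(f,[0,t]v)_q=t^l\omega_r^v(\partial_v^lf,t)_q .$$
These two choices of $K$ give the next statement, whose second item already contains Theorem \ref{th:ST}.

\begin{corollary}\label{cor}
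Every $g\in L^2(\T^d)$ has one continuous majorant $f$ with all of the following properties.
\begin{itemize}
\item[$(i)$] $\norm f_\infty\approx\norm g_2$.
\item[$(ii)$] For each $l$ such that $g\in W^{l,2}(\T^d)$, we have $f\in C^l(\T^d)$ and
$$\omega_r(D^lf,t)_\infty\approx\omega_r(D^lg,t)_2,\qquad r\in\N,\ t>0.$$
\item[$(iii)$] For each $l$ and each $v\in\R^d$ such that $\partial_v^lg\in L^2(\T^d)$, the function $\partial_v^lf$ is continuous, $\norm{\partial_v^lf}_\infty\approx\norm{\partial_v^lg}_2$, and
$$\omega^v_r(\partial_v^lf,t)_\infty\approx\omega^v_r(\partial_v^lg,t)_2,\qquad r\in\N,\ t>0.$$
\end{itemize}
The constants depend only on $d$, $r$ and $l$.
\end{corollary}

\begin{remark}\normalfont
(1) The proof of Theorem \ref{th:ST} in \cite{ST} applies Kislyakov's theorem to each block. We use neither theorem. We split the spectrum according to the $\ell^2$ mass of $\widehat g$, with no reference to an order or a direction. Each block is then switched off near the points where some derivative of the preceding blocks has become too large. The final iteration is that of \cite{KKL}.

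(2) Two natural further extensions are false. One cannot take $K=\{h\}$ in \eqref{eq:main}, and there is no analogue for mixed moduli of smoothness; see Theorem \ref{th:neg}. Fractional orders are not treated here, since our argument relies on the locality of derivatives.
\end{remark}

\subsection{Absolute convergence in anisotropic classes}
For $0<p<2$, let $\mathcal A_p$ be the set of $f\in L^1(\T^d)$ with $\sum_n|\widehat f(n)|^p<\infty$. The question of which smoothness classes lie in $\mathcal A_p$ goes back to Bernstein. For multiple series see, among others, \cite{MS,Wai,Gol,Kis24}. For the classes defined by $\omega_r(D^lf,t)_\infty=O(\omega(t))$ it was settled in \cite[Th. 1.8]{ST}.

Theorem \ref{th:main} allows us to prescribe a different smoothness in each variable. Let $e_1,\dots,e_d$ be the coordinate vectors and $\partial_j=\partial_{e_j}$. Given $r_j\in\N$, $l_j\in\N_0$ and positive functions $\omega_j$ on $(0,1]$, we denote by $\Lip_q^{\mathbf r,\mathbf l}(\boldsymbol\omega)$ the class of $f$ such that $f$ and all $\partial_j^{l_j}f$ belong to $L^q(\T^d)$ (to $C(\T^d)$ if $q=\infty$) and
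$$\sup_{0<t\le1}\frac{\omega^{e_j}_{r_j}(\partial_j^{l_j}f,t)_q}{\omega_j(t)}<\infty,\qquad j=1,\dots,d.$$
We obtain an explicit criterion for
\begin{equation}\label{eq:powerlog}
\omega_j(t)=t^{\alpha_j}\Big(\log\frac2t\Big)^{-\beta_j},\qquad 0\le\alpha_j\le r_j,\quad s_j:=l_j+\alpha_j>0 .
\end{equation}
At the endpoints we make the natural assumptions that $\beta_j\ge0$ if $\alpha_j=0$ and $\beta_j\le0$ if $\alpha_j=r_j$. Put
$$\gamma_j=\begin{cases}\beta_j,&0<\alpha_j<r_j,\\ \beta_j+\frac12,&\alpha_j\in\{0,r_j\}.\end{cases}$$

\begin{theorem}\label{th:abs}
Let $0<p<2$. For arbitrary $\omega_1,\dots,\omega_d$, the inclusions
\begin{enumerate}
\item $\Lip_\infty^{\mathbf r,\mathbf l}(\boldsymbol\omega)\subset\mathcal A_p$,
\item $\Lip_2^{\mathbf r,\mathbf l}(\boldsymbol\omega)\subset\mathcal A_p$
\end{enumerate}
are equivalent. For the functions \eqref{eq:powerlog}, they hold exactly in the following two cases:
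\begin{itemize}
\item[$(i)$] $\big(\frac1p-\frac12\big)\sum_j\frac1{s_j}<1$;
\item[$(ii)$] $\big(\frac1p-\frac12\big)\sum_j\frac1{s_j}=1$ and $\big(1-\frac p2\big)\sum_j\frac{\gamma_j}{s_j}>1$.
\end{itemize}
\end{theorem}

\begin{remark}\normalfont
Sufficiency rests on the classical use of H\"older's inequality on blocks of frequencies. The main point is necessity for the uniform norm when some $\alpha_j$ is an endpoint. For example, suppose that on $\T^2$ the derivative $\partial_jf$ has modulus of continuity $O((\log\frac2t)^{-\beta_j})$ in the variable $x_j$, where $\beta_1,\beta_2\ge0$. These conditions force absolute convergence if and only if $\beta_1+\beta_2>1$. For $\beta_1=\beta_2$ this is the threshold $\frac12$ found in \cite{Kis24,ST}.
\end{remark}

Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $d$ and on the orders $r,l,s$ of the differences and derivatives involved. An interval of indices is a set of consecutive integers. We write
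$$\varphi_{r,l}(t)=t^l\min(1,t)^r,\qquad t\ge0,$$
with the convention $0^0=1$.

\section{Auxiliary results}

We begin with the decomposition of the spectrum. The sets $S_k$ below are discrete versions of the floating bodies of convex geometry (cf. \cite{BL}), taken with respect to the spectral measure of $g$.

\begin{lemma}[Splitting the spectrum]\label{lem:split}
Let $\norm g_2=1$. There are finite sets $0\in S_0\subset S_1\subset\dots\subset\Z^d$ such that
\begin{equation}\label{eq:mass}
\sum_{n\notin S_k}|\widehat g(n)|^2\le d\,4^{-k},
\end{equation}
and the seminorms $N_k(h):=\max_{n\in S_k}|\ip nh|$ satisfy, for all $r,l\in\N_0$ and $h\in\R^d$,
\begin{equation}\label{eq:quant}
\sum_{k=0}^\infty4^{-k}\varphi_{r,l}(N_k(h))^2\lesssim\Omega_{r,l}(g,[0,1]h)_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $\Z^d$ with masses $|\widehat g(n)|^2$, and set
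$$\rho_k(h)=\max\big\{t\ge0:\ \nu\{n:|\ip nh|\ge t\}\ge4^{-k}\big\}.$$
This quantity is finite and non-decreasing in $k$. Also, $\rho_k(th)=|t|\rho_k(h)$ and $\nu\{|\ip nh|>\rho_k(h)\}\le4^{-k}$. Define
$$S_k=\big\{n\in\Z^d:\ |\ip nh|\le2d\,\rho_k(h)\text{ for all }h\in\R^d\big\}.$$
These sets are finite and nested, contain $0$, and $N_k\le2d\rho_k$.

To prove \eqref{eq:mass}, put
$$U_R=\{h:\rho_k(h)\le1,\ |h|\le R\},\qquad E_R=\Big\{n:\sup_{h\in U_R}|\ip nh|>2d\Big\}.$$
By homogeneity, $U_R$ spans $\R^d$, and $E_R$ increases to $\Z^d\setminus S_k$ as $R\to\infty$. Choose $h_1,\dots,h_d\in U_R$ for which $|\det(h_1,\dots,h_d)|$ is at least half of its supremum over such $d$-tuples. By Cramer's rule, each $h\in U_R$ equals $\sum c_ih_i$ with $|c_i|\le2$. Hence $E_R\subset\bigcup_i\{|\ip n{h_i}|>1\}$ and $\nu(E_R)\le d4^{-k}$.

To prove \eqref{eq:quant}, let $\Phi=\varphi_{r,l}^2$ and $\lambda>0$. If $k_0$ is the least $k$ with $\Phi(\rho_k(h))>\lambda$, then, since $\Phi$ is non-decreasing,
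$$\sum_{k:\,\Phi(\rho_k(h))>\lambda}4^{-k}\le\tfrac43\,4^{-k_0}\le\tfrac43\,\nu\{n:\Phi(|\ip nh|)>\lambda\}.$$
We integrate in $\lambda$ and use $\Phi(2dt)\lesssim\Phi(t)$ together with
$$\min(1,|\xi|)^{2r}\lesssim\int_0^1|1-e^{2\pi it\xi}|^{2r}dt .$$
By Parseval's identity, this gives
$$\sum_k4^{-k}\Phi(N_k(h))\lesssim\sum_n|\widehat g(n)|^2\,\Phi(|\ip nh|)\lesssim\int_0^1\norm{\Delta_{th}^r\partial_h^lg}_2^2\,dt,$$
and \eqref{eq:quant} follows.
\end{proof}

The next lemma reduces estimates in infinitely many directions to boundedly many conditions at each index. For $D=1$ it is the familiar splitting of a monotone sequence into blocks on which it is almost constant; cf. \cite{Osk,GP} and \cite[Lemma 2.1]{ST}.

\begin{lemma}[Discretizing a chain of seminorms]\label{lem:disc}
Let $E$ be a real vector space of dimension $D<\infty$, let $\Lambda$ be a finite interval of indices, and let $(\sigma_k)_{k\in\Lambda}$ be a monotone sequence of seminorms on $E$. For an interval $J\subset\Lambda$ put $\sigma_J=\max_{k\in J}\sigma_k$. There is a family $\mathcal F$ of pairs $(I,P)$, where $I\subset\Lambda$ is an interval and $P\in E$, with the following properties.
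\begin{enumerate}
\item $\sigma_I(P)\le1$ for all $(I,P)\in\mathcal F$.
\item Each $k\in\Lambda$ belongs to $I$ for at most $D$ pairs $(I,P)\in\mathcal F$.
\item Let $X_k$, $k\in\Lambda$, be any linear maps from $E$ to a normed space such that $X_k$ vanishes on $\ker\sigma_k$ and $\norm{\sum_{k\in J}X_kP}\le1$ for all $(I,P)\in\mathcal F$ and all intervals $J\subset I$. Then, for all $Q\in E$ and all intervals $J\subset\Lambda$,
$$\Big\|\sum_{k\in J}X_kQ\Big\|\le C_D\,\sigma_J(Q),$$
where $C_D$ depends only on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing $\Lambda$ if necessary, we assume that $\sigma_k$ is non-increasing. We argue by induction on $D$; for $D=0$ take $\mathcal F=\emptyset$ and $C_0=0$. The indices with $\sigma_k\equiv0$ form a final segment of $\Lambda$ on which $X_k=0$, so we discard them.

Split $\Lambda$ into consecutive intervals $I_j=[a_j,b_j]$ as follows. Given $a_j$, let $b_j\ge a_j$ be the largest index for which there exists $P_j\in E$ with
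$$\sigma_{a_j}(P_j)=1,\qquad\sigma_{b_j}(P_j)\ge\tfrac12 .$$
If $b_j$ is not the last index, put $a_{j+1}=b_j+1$. By maximality,
\begin{equation}\label{eq:half}
\sigma_{a_{j+1}}\le\tfrac12\sigma_{a_j}\quad\text{on }E.
\end{equation}
The Hahn--Banach theorem gives a linear functional $\ell_j$ with $\ell_j(P_j)=1$ and $|\ell_j|\le2\sigma_{b_j}$. Let $\mathcal F_j$ be the family provided by the induction hypothesis for the space $\ker\ell_j$ and the seminorms $(\sigma_k)_{k\in I_j}$. Then
$$\mathcal F=\bigcup_j\big(\{(I_j,P_j)\}\cup\mathcal F_j\big)$$
satisfies (1) and (2).

For (3), write $Q=\ell_j(Q)P_j+Q_j$ with $Q_j\in\ker\ell_j$. If $k\in I_j$, then $|\ell_j(Q)|\le2\sigma_k(Q)$, and hence $\sigma_k(Q_j)\le3\sigma_k(Q)$. Thus, whenever $J$ meets $I_j$,
$$\Big\|\sum_{k\in J\cap I_j}X_kQ\Big\|\le(2+3C_{D-1})\,\sigma_{J\cap I_j}(Q).$$
Let $I_i$ be the first interval that meets $J$. For each later interval $I_j$ meeting $J$, \eqref{eq:half} gives $\sigma_{J\cap I_j}=\sigma_{a_j}\le2^{i+1-j}\sigma_J$. Summing over $j$, we obtain (3) with $C_D=3(2+3C_{D-1})$.
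\end{proof}

We now measure smoothness relative to a seminorm $N$ on $\R^d$. For $u\in C^\infty(\T^d)$ and $s\in\N_0$, set
$$[u]_{N,s,q}=\max_{0\le j\le s}\ \sup_{N(v_1),\dots,N(v_j)\le1}\norm{\partial_{v_1}\cdots\partial_{v_j}u}_q .$$
If this is finite for some $s\ge1$, then $u$ is invariant under translations by $\ker N$. By the Leibniz rule,
\begin{equation}\label{eq:leib}
[uw]_{N,s,q}\le2^s[u]_{N,s,\infty}[w]_{N,s,q}.
\end{equation}
Auerbach's lemma, applied to $\R^d/\ker N$, gives vectors $b_1,\dots,b_m$ with $m\le d$ and $N(b_i)=1$ such that each $v\in\R^d$ is uniquely of the form $\sum y_ib_i+z$ with $z\in\ker N$, and $|y_i|\le N(v)$. We call these vectors a \emph{frame} of $N$. If $u$ is invariant under $\ker N$ and $N(v_1),\dots,N(v_s)\le1$, then at every point
\begin{equation}\label{eq:frame}
|\partial_{v_1}\cdots\partial_{v_s}u|\le\sum_{1\le i_1,\dots,i_s\le m}|\partial_{b_{i_1}}\cdots\partial_{b_{i_s}}u| .
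\end{equation}

\begin{lemma}[Cutoff functions]\label{lem:cut}
Let $\mathcal U\subset C^\infty(\T^d)$ be a countable family with $\delta:=\sum_{u\in\mathcal U}[u]_{N,d,2}^2<\infty$. There are $\chi\in C^\infty(\T^d)$ and an open set $Z\subset\T^d$ such that
\begin{enumerate}
\item $[\chi]_{N,s,\infty}\le C(d,s)$ for all $s\in\N_0$;
\item $|u|\le1$ on $\supp\chi$ for all $u\in\mathcal U$;
\item $\supp(1-\chi)\subset Z$ and $|Z|\le C(d)\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N\equiv0$, all $u\in\mathcal U$ are constant. In this case take $\chi=1$, $Z=\emptyset$ if $\delta\le1$, and $\chi=0$, $Z=\T^d$ otherwise.

If $N\not\equiv0$, fix a frame and write $By=\sum y_ib_i$ and $\Gamma_t=B([-t,t]^m)$. The set $U=\bigcup_{u\in\mathcal U}\{|u|>1\}$ is open and invariant under $\ker N$. Fix a smooth $\phi\ge0$ on $\R^m$, supported in $[-1,1]^m$ and with integral one, and put
$$\chi(x)=1-\int_{\R^m}\mathbf 1_{U+\Gamma_1}(x-By)\,\phi(y)\,dy,\qquad Z=U+\Gamma_3 .$$
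For $y'\in\R^m$ and $z\in\ker N$ we have
$$\chi(x+By'+z)=1-\int_{\R^m}\mathbf 1_{U+\Gamma_1}(x-By)\,\phi(y+y')\,dy .$$
So $\chi$ is smooth, and (1) follows from \eqref{eq:frame}. Since $\chi$ vanishes on the open set $U$, (2) holds. If $x\notin Z$, then $\chi=1$ on $x+\Gamma_1+\ker N$, which is a neighbourhood of $x$.

It remains to estimate $|Z|$. If $x\in Z$, then $|u(x+By)|>1$ for some $u\in\mathcal U$ and $y\in[-3,3]^m$. By the Sobolev inequality on this cube,
$$\max_{y\in[-3,3]^m}|u(x+By)|^2\lesssim\sum_{|\alpha|\le m}\int_{[-3,3]^m}\big|\partial_y^\alpha\big(u(x+By)\big)\big|^2dy .$$
The integral of the right-hand side over $x\in\T^d$ is $\lesssim[u]_{N,d,2}^2$. Chebyshev's inequality and summation over $u$ give (3).
\end{proof}

Let $\mathcal D_s$ be the real linear span of the operators $\partial_{v_1}\cdots\partial_{v_s}$, with $\mathcal D_0=\R$. Note that $\dim\mathcal D_s\le d^s$. For $P\in\mathcal D_s$ define
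$$|P|_N=\inf\Big\{\sum_i|c_i|\prod_{j=1}^sN(v_{ij}):\ P=\sum_ic_i\,\partial_{v_{i1}}\cdots\partial_{v_{is}}\Big\}.$$
This is a seminorm on $\mathcal D_s$, and it is monotone in $N$. Directly from the definition,
\begin{equation}\label{eq:proj}
|PQ|_N\le|P|_N|Q|_N,\qquad\norm{Pu}_q\le|P|_N\,[u]_{N,s,q},
\end{equation}
the latter provided that $[u]_{N,s,q}<\infty$. Multiplication by a cutoff function destroys the disjointness of spectra, and the next lemma serves as a substitute for it.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $(N_k)_{k\in J}$ be a non-decreasing sequence of seminorms indexed by a finite interval, and let $[u_k]_{N_k,2s,2}\le M2^{-k}$. Then, for all $P\in\mathcal D_s$,
$$\Big\|P\sum_{k\in J}u_k\Big\|_2^2\le3M^2\sum_{k\in J}4^{-k}|P|_{N_k}^2 .$$
\end{lemma}

\begin{proof}
For $i\le k$, integration by parts and \eqref{eq:proj} give
$$|\ip{Pu_i}{Pu_k}|=|\ip{P^2u_i}{u_k}|\le M^2\,4^{-i}|P|_{N_i}^2\,2^{i-k}.$$
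Now expand the square and use $1+2\sum_{k>i}2^{i-k}\le3$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:abs}}

As in \cite{KKL} and in Kislyakov's work, we first solve the problem up to a small error in $L^2$. The construction is a smooth analogue of stopping a martingale. Multiplying frequency blocks by cutoffs built from other blocks is also the device behind the approximation lemma of Bourgain and Brezis \cite{BB}.

\begin{lemma}\label{lem:corr}
Let $g$ be a trigonometric polynomial and $0<\eps\le1$. There are $f,u\in C^\infty(\T^d)$ such that $|\widehat f(n)+\widehat u(n)|=|\widehat g(n)|$ for all $n$ and, for all $r,l\in\N_0$ and all star-shaped $K$,
\begin{equation}\label{eq:corr}
\Omega_{r,l}(f,K)_\infty\lesssim\eps^{-2}\,\Omega_{r,l}(g,K)_2,\qquad\Omega_{r,l}(u,K)_2\lesssim\eps\,\Omega_{r,l}(g,K)_2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\norm g_2=1$. Take $S_k$ and $N_k$ from Lemma \ref{lem:split}, put $S_{-1}=\emptyset$, and abbreviate $|P|_k=|P|_{N_k}$. By \eqref{eq:mass}, $\spec g\subset S_L$ for some $L$. Let $\Lambda=\{0,\dots,L\}$.

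\smallskip
\emph{Step 1. The blocks.} For $k\in\Lambda$ let
$$G_k(x)=\sum_{n\in S_k\setminus S_{k-1}}\pm\,\widehat g(n)e^{2\pi i\ip nx}.$$
By Khintchine's inequality and \eqref{eq:mass}, the signs can be chosen so that $\norm{G_k}_4\lesssim2^{-k}$.

Let $\psi$ be a Schwartz function on $\R$ with $\widehat\psi=1$ on $[-1,1]$. If $\spec T\subset S_k$ and $N_k(v)\le1$, then $\partial_vT=\int T(\cdot-tv)\psi'(t)\,dt$, and so $\norm{\partial_vT}_4\lesssim\norm T_4$. Hence $[G_k]_{N_k,s,4}\lesssim2^{-k}$ for every $s$. By \eqref{eq:leib}, there are constants $1\le M_0\le M_1\le\cdots$, depending only on $d$, such that
\begin{equation}\label{eq:M}
[\chi G_k]_{N_k,s,4}+[(1-\chi)G_k]_{N_k,s,4}\le M_s2^{-k}
\end{equation}
for \emph{every} $\chi$ satisfying item (1) of Lemma \ref{lem:cut} with $N=N_k$. In particular, $[G_k]_{N_k,s,4}\le M_s2^{-k}$. Set
$$A_s=(2d)^sM_{2s+2d}.$$

\smallskip
\emph{Step 2. The cutoffs.} For each $s\in\N_0$, apply Lemma \ref{lem:disc} to the two monotone sequences of seminorms on $\mathcal D_s$ given by
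$$\sigma_k^-(P)^2=\sum_{i=0}^k4^{-i}|P|_i^2,\qquad\sigma_k^+(P)^2=\sum_{i=k}^L4^{-i}|P|_i^2 .$$
Let $\mathcal F_s$ be the union of the two resulting families. Each $k$ belongs to $I$ for at most $2d^s$ of its pairs, and
\begin{equation}\label{eq:unit}
\sum_{i\in I}4^{-i}|P|_i^2\le1,\qquad(I,P)\in\mathcal F_s .
\end{equation}

We define $f_k=\chi_kG_k$ recursively, with each $\chi_k$ produced by Lemma \ref{lem:cut} for $N=N_k$. Suppose that $f_i$ is known for $i<k$. Fix a frame $(b_i)$ of $N_k$, and let $\mathcal V_{k,s}$ consist of the functions
\begin{itemize}
\item[(a)] $P\sum_{i\in I,\,i<k}f_i$, where $(I,P)\in\mathcal F_s$ and $k\in I$;
\item[(b)] $2^k\partial_{b_{i_1}}\cdots\partial_{b_{i_s}}G_k$, for all choices of $i_1,\dots,i_s$.
\end{itemize}
There are at most $3d^s$ of them. We claim that
\begin{equation}\label{eq:V}
[w]_{N_k,d,2}\le2M_{2s+2d},\qquad w\in\mathcal V_{k,s}.
\end{equation}
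For (b) this follows from Step 1. For (a), let $P'=\partial_{v_1}\cdots\partial_{v_j}P$, where $j\le d$ and $N_k(v_1),\dots,N_k(v_j)\le1$. For $i<k$ we have $N_i\le N_k$, and therefore $|P'|_i\le|P|_i$. Now Lemma \ref{lem:orth}, applied to $P'$, together with \eqref{eq:M} and \eqref{eq:unit}, gives \eqref{eq:V}.

Let $\chi_k$ and $Z_k$ be given by Lemma \ref{lem:cut} for the family
$$\mathcal U=\big\{\eps^2A_s^{-1}w:\ s\in\N_0,\ w\in\mathcal V_{k,s}\big\}.$$
By \eqref{eq:V}, this family has $\delta\le12\,\eps^4\sum_sd^s(2d)^{-2s}\le16\,\eps^4$, so $|Z_k|\lesssim\eps^4$. This completes the recursion. Put
$$u_k=(1-\chi_k)G_k,\qquad f=\sum_{k\in\Lambda}f_k,\qquad u=\sum_{k\in\Lambda}u_k .$$
Then $f+u=\sum G_k$, and hence $|\widehat f+\widehat u|=|\widehat g|$.

All derivatives of $u_k$ vanish outside $Z_k$. By H\"older's inequality and \eqref{eq:M},
\begin{equation}\label{eq:uk}
[u_k]_{N_k,s,2}\le|Z_k|^{1/4}[u_k]_{N_k,s,4}\lesssim\eps\,2^{-k}.
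\end{equation}
On $\supp\chi_k$ the functions (b) of order $s$ are bounded by $A_s\eps^{-2}$. By \eqref{eq:frame} and the Leibniz rule,
\begin{equation}\label{eq:fk}
[f_k]_{N_k,s,\infty}\lesssim\eps^{-2}2^{-k}.
\end{equation}

\smallskip
\emph{Step 3. Sums of blocks.} Fix $(I,P)\in\mathcal F_s$ and let $W_k=P\sum_{i\in I,\,i\le k}f_i$. Let $k\in I$, so that $W_{k-1}\in\mathcal V_{k,s}$. If $x\notin\supp\chi_k$, then $Pf_k(x)=0$ and $W_k(x)=W_{k-1}(x)$. If $x\in\supp\chi_k$, then by \eqref{eq:proj}, \eqref{eq:fk} and \eqref{eq:unit},
$$|W_k(x)|\le A_s\eps^{-2}+|P|_k\,[f_k]_{N_k,s,\infty}\le C(d,s)\,\eps^{-2}.$$
Thus $\norm{W_k}_\infty\le\max\big(\norm{W_{k-1}}_\infty,\,C(d,s)\eps^{-2}\big)$. By induction, $\norm{W_k}_\infty\le C(d,s)\eps^{-2}$ for all $k\in I$. Taking differences, we get $\norm{P\sum_{k\in J}f_k}_\infty\lesssim\eps^{-2}$ for all intervals $J\subset I$.

The map $Q\mapsto Qf_k$ from $\mathcal D_s$ to $C(\T^d)$ vanishes on $\ker\sigma_k^\pm$, because $|Q|_k=0$ there. So item (3) of Lemma \ref{lem:disc} applies to both sequences $\sigma^-$ and $\sigma^+$. We conclude that, for every $Q\in\mathcal D_s$ and every initial or final segment $J$ of $\Lambda$,
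\begin{equation}\label{eq:seg}
\eps^2\Big\|Q\sum_{k\in J}f_k\Big\|_\infty+\eps^{-1}\Big\|Q\sum_{k\in J}u_k\Big\|_2\lesssim\Big(\sum_{k\in J}4^{-k}|Q|_k^2\Big)^{1/2}.
\end{equation}
Here the bound for the second term comes from \eqref{eq:uk} and Lemma \ref{lem:orth}.

\smallskip
\emph{Step 4. The moduli.} Let $h,v_1,\dots,v_l\in K$ and $Q=\partial_{v_1}\cdots\partial_{v_l}$. The numbers
$$m_k=\max\big(N_k(h),N_k(v_1),\dots,N_k(v_l)\big)$$
are non-decreasing. Hence $J'=\{k\in\Lambda:m_k\le1\}$ is an initial segment and $J''=\Lambda\setminus J'$ is a final one. Moreover, $|Q|_k\le m_k^l$ and $|\partial_h^rQ|_k\le m_k^{r+l}$. By \eqref{eq:seg},
\begin{align*}
\norm{\Delta_h^rQf}_\infty&\le\Big\|\partial_h^rQ\sum_{k\in J'}f_k\Big\|_\infty+2^r\Big\|Q\sum_{k\in J''}f_k\Big\|_\infty\\
&\lesssim\eps^{-2}\Big(\sum_{k\in\Lambda}4^{-k}\varphi_{r,l}(m_k)^2\Big)^{1/2}\lesssim\eps^{-2}\,\Omega_{r,l}(g,K)_2 .
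\end{align*}
In the last inequality we applied \eqref{eq:quant} to each of $h,v_1,\dots,v_l$ and used that $K$ is star-shaped. The same computation in $L^2$, with the second term of \eqref{eq:seg}, gives the estimate for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Parseval's identity, $\Omega_{r,l}(\cdot,K)_2$ does not decrease when a function is replaced by a majorant. This gives the left inequality in \eqref{eq:main} for any majorant $f$.

First, let $g$ be a trigonometric polynomial and $a_n=|\widehat g(n)|$. Start with $F^{(0)}=0$. Given $F^{(j)}$, put
$$T_j=\big\{n:|\widehat{F^{(j)}}(n)|<(1+2^{-j})a_n\big\},\qquad g^{(j)}(x)=4\sum_{n\in T_j}a_ne^{2\pi i\ip nx}.$$
Let $f^{(j)},u^{(j)}$ be given by Lemma \ref{lem:corr} for $g^{(j)}$ and $\eps=4^{-j}$, and set $F^{(j+1)}=F^{(j)}+f^{(j)}$. The $n$-th coefficient of $f^{(j)}+u^{(j)}$ has modulus $4a_n$ for $n\in T_j$ and is zero otherwise. In both cases,
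\begin{equation}\label{eq:level}
\big|\widehat{F^{(j+1)}}(n)+\widehat{u^{(j)}}(n)\big|\ge(1+2^{-j})a_n .
\end{equation}
For $n\in T_{j+1}$ this forces $|\widehat{u^{(j)}}(n)|\ge2^{-j-1}a_n$. Hence $2^{j+3}u^{(j)}$ is a majorant of $g^{(j+1)}$, and \eqref{eq:corr} yields
$$\Omega_{r,l}(g^{(j+1)},K)_2\le C\,2^{-j}\,\Omega_{r,l}(g^{(j)},K)_2,\qquad C=C(d,r,l).$$
Consequently,
$$\sum_{j=0}^\infty\Omega_{r,l}(f^{(j)},K)_\infty\lesssim\sum_{j=0}^\infty(16C)^j\,2^{-j(j-1)/2}\,\Omega_{r,l}(g,K)_2\lesssim\Omega_{r,l}(g,K)_2 .$$
The series converges whatever the value of $C$, so one construction serves all $r$ and $l$. The case $r=l=0$ shows that $f=\sum_jf^{(j)}$ converges uniformly and that $\norm{u^{(j)}}_2\to0$. Thus $f$ is continuous, it is a majorant of $g$ by \eqref{eq:level}, and it satisfies \eqref{eq:main}.

Second, let $g\in L^2(\T^d)$ be arbitrary. Apply the first part to the cubic partial sums of its Fourier series. The resulting functions satisfy the right inequality in \eqref{eq:main} with $g$ itself on the right-hand side. By the cases $(r,l)=(0,0)$ and $(1,0)$, they are uniformly bounded and equicontinuous. Let $f$ be the uniform limit of a subsequence. It is a majorant of $g$. It also satisfies \eqref{eq:main}, since the $L^\infty$ norm is lower semicontinuous under convergence of distributions.

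Finally, suppose that $l\ge1$ and $\partial_{v_i}^lg\in L^2$ for $i=1,\dots,l$. Let $K=\bigcup_i[0,1]v_i$. By Parseval's identity, all derivatives $\partial_{v_{i_1}}\cdots\partial_{v_{i_l}}g$ belong to $L^2$. Hence $\Omega_{0,l}(g,K)_2<\infty$ and $t^{-l}\Omega_{1,l}(g,tK)_2\to0$ as $t\to0$. By \eqref{eq:main}, the derivative $w=\partial_{v_1}\cdots\partial_{v_l}f$ lies in $L^\infty$ and $\sup_{h\in tK}\norm{\Delta_hw}_\infty\to0$. Therefore the continuous functions
$$(-t)^{-l}\Delta_{tv_1}\cdots\Delta_{tv_l}f=\int_{[0,1]^l}w\Big(\cdot+t\sum_i\tau_iv_i\Big)d\tau$$
converge to $w$ in $L^\infty$, and $w$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abs}]
The class $\Lip_\infty^{\mathbf r,\mathbf l}(\boldsymbol\omega)$ is contained in $\Lip_2^{\mathbf r,\mathbf l}(\boldsymbol\omega)$. By Corollary \ref{cor}$(iii)$, each element of the latter has a majorant in the former. So (1) and (2) are equivalent, and it remains to decide (2) for the functions \eqref{eq:powerlog}.

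In this proof the constants may depend on all the parameters and on $g$. Put $\theta_j=(1-\frac p2)/s_j$ and $\theta=\sum_j\theta_j$. Case $(i)$ means that $\theta<p$, and case $(ii)$ means that $\theta=p$ and $\sum_j\gamma_j\theta_j>1$.

\smallskip
\emph{Sufficiency.} Let $g\in\Lip_2^{\mathbf r,\mathbf l}(\boldsymbol\omega)$ with $\norm g_2=1$. In the notation of Lemma \ref{lem:split}, set
$$n_{j,k}=N_k(e_j),\qquad x_{j,k}=2^{-k}(1+n_{j,k})^{s_j}.$$
Since $\#S_k\le\prod_j(1+2n_{j,k})$, H\"older's inequality on $S_k\setminus S_{k-1}$ and \eqref{eq:mass} give
\begin{equation}\label{eq:holder}
\sum_n|\widehat g(n)|^p\lesssim\sum_k2^{-kp}(\#S_k)^{1-\frac p2}\lesssim\sum_k2^{-k(p-\theta)}\prod_jx_{j,k}^{\theta_j}.
\end{equation}
We claim that
\begin{equation}\label{eq:block}
\sum_{m\le k<2m}x_{j,k}^2\lesssim m^{1-2\gamma_j},\qquad m\ge1 .
\end{equation}
Fix $j$ and omit it from the notation. By \eqref{eq:quant} with $h=te_j$,
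\begin{equation}\label{eq:test}
\sum_k4^{-k}n_k^{2l}\min(1,tn_k)^{2r}\lesssim t^{2\alpha}\Big(\log\frac2t\Big)^{-2\beta},\qquad0<t\le1 .
\end{equation}
The indices with $n_k<2^{k/(2s)}$ have $x_k\lesssim2^{-k/2}$, so their contribution to \eqref{eq:block} is admissible. For each remaining index $k\ge1$, taking $t=1/n_k$ in \eqref{eq:test} gives $x_k\lesssim(\log2n_k)^{-\beta}$. This implies first that $n_k\le2^{Ck}$ and then that $x_k\lesssim k^{-\beta}$, which proves \eqref{eq:block} for $0<\alpha<r$. If $\alpha=0$, take $t=2^{-m/(2s)}$ in \eqref{eq:test}, and if $\alpha=r$, take $t=2^{-2Cm}$. In both cases the sum of $x_k^2$ over the remaining $k\in[m,2m)$ is $\lesssim m^{-2\beta}=m^{1-2\gamma}$. The claim follows.

If $\theta<p$, the series \eqref{eq:holder} converges by \eqref{eq:block}. If $\theta=p$, H\"older's inequality gives
$$\sum_{m\le k<2m}\prod_jx_{j,k}^{\theta_j}\le m^{1-\frac p2}\prod_j\Big(\sum_{m\le k<2m}x_{j,k}^2\Big)^{\theta_j/2}\lesssim m^{1-\sum_j\gamma_j\theta_j}.$$
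In case $(ii)$ this is summable over $m=1,2,4,\dots$

\smallskip
\emph{Necessity.} Suppose that neither $(i)$ nor $(ii)$ holds. Now define
$$x_{j,k}=k^{-\gamma_j}(\log k)^{-1/p},\qquad n_{j,k}=(2^kx_{j,k})^{1/s_j}.$$
We have $n_{j,k}/n_{j,k-1}\to2^{1/s_j}$. So, for a large $k_0$, the boxes $\Pi_k=\Z^d\cap\prod_j(n_{j,k-1},n_{j,k}]$, $k\ge k_0$, are disjoint and $\#\Pi_k\approx\prod_jn_{j,k}$. Let $\widehat g=2^{-k}(\#\Pi_k)^{-1/2}$ on $\Pi_k$ and $\widehat g=0$ elsewhere. Then $g\in L^2$ and
$$\sum_n|\widehat g(n)|^p\approx\sum_{k\ge k_0}2^{k(\theta-p)}k^{-\sum_j\gamma_j\theta_j}(\log k)^{-\theta/p}=\infty .$$
On the other hand, omitting $j$ from the parameters again, for small $t$ we have
$$\omega_r^{e_j}(\partial_j^lg,t)_2^2\lesssim t^{2r}\sum_{n_k\le1/t}x_k^2\,n_k^{2(r-\alpha)}+\sum_{n_k>1/t}x_k^2\,n_k^{-2\alpha}.$$
The two ranges meet at an index $\kappa\approx\log\frac2t$. A sum in which the exponent of $n_k$ is non-zero is comparable to its term nearest to $\kappa$. It therefore contributes $\lesssim t^{2\alpha}\kappa^{-2\gamma}\le t^{2\alpha}\kappa^{-2\beta}$.

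If the exponent is zero, then $x_k^2=k^{-2\beta}\cdot k^{-1}(\log k)^{-2/p}$. The assumption on the sign of $\beta$ gives $k^{-2\beta}\lesssim\kappa^{-2\beta}$ on the range of that sum. Since $2/p>1$, the contribution is again $\lesssim t^{2\alpha}\kappa^{-2\beta}$. The convergence of the second sum also shows that $\partial_j^lg\in L^2$. Hence $g\in\Lip_2^{\mathbf r,\mathbf l}(\boldsymbol\omega)\setminus\mathcal A_p$.
\end{proof}

\section{Individual differences and mixed moduli}

Theorem \ref{th:main} controls $\norm{\Delta_hf}_\infty$ by $\sup_{0\le t\le1}\norm{\Delta_{th}g}_2$, and one may ask whether the supremum is needed. One may also ask for a version for the mixed modulus
$$\omega_r^{\mix}(f;t_1,t_2)_q=\sup_{|h_1|\le t_1,\ |h_2|\le t_2}\norm{\Delta^r_{h_1e_1}\Delta^r_{h_2e_2}f}_q .$$
Neither strengthening is possible. For the second one we use Riesz products along a hyperbola, a tool due to Temlyakov \cite{Tem}.

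\begin{theorem}\label{th:neg}
\begin{enumerate}
\item For every $C>0$ there is a trigonometric polynomial $g$ on $\T$ such that no continuous majorant $f$ of $g$ satisfies $\norm{\Delta_hf}_\infty\le C\norm{\Delta_hg}_2$ for all $h$.
\item There is $g\in L^2(\T^2)$ such that, for every continuous majorant $f$ of $g$ and every $r\in\N$,
$$\sup_{0<t_1,t_2\le1}\frac{\omega_r^{\mix}(f;t_1,t_2)_\infty}{\omega_r^{\mix}(g;t_1,t_2)_2}=\infty .$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix an integer $m>2C^2$. For integers $M\ge2$ let
$$g_M(x)=\sum_{j=1}^me^{2\pi iM^jx},\qquad\eta_M(x)=(Mx,\dots,M^mx)\in\T^m .$$
Suppose that each $g_M$ has a majorant $f_M$ with the stated bound. Then, in the Euclidean metric of $\T^m$,
$$|f_M(x)-f_M(y)|\le2\pi C\operatorname{dist}\big(\eta_M(x),\eta_M(y)\big).$$
By McShane's extension theorem, $f_M=c_M+\Phi_M\circ\eta_M$, where $c_M$ is a constant and $\Phi_M$ is a function on $\T^m$ with mean zero whose real and imaginary parts are $2\pi C$-Lipschitz. By Poincar\'e's inequality, $\norm{\Phi_M}_2^2\le2C^2$.

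For each non-zero $n\in\Z^m$ we have $\sum_jn_jM^j\ne0$ when $M$ is large. So the image of Lebesgue measure under $\eta_M$ tends weakly to Lebesgue measure on $\T^m$. The functions $|\Phi_M|^2$ are uniformly bounded and equicontinuous, and therefore
$$m\le\norm{f_M-c_M}_2^2=\norm{\Phi_M}_2^2+o(1)\le2C^2+o(1),\qquad M\to\infty .$$
This contradicts the choice of $m$.

(2) For $m\ge2$ put $a_m=2^{-m^2}$ and, writing $M=m^2$,
$$\lambda_{m,j}=L_m(M^j,M^{m+1-j}),\qquad g_m(x)=\sum_{j=1}^me^{2\pi i\ip{\lambda_{m,j}}x}.$$
The integers $L_m$ are chosen successively, so large that the spectra of the $g_m$ are disjoint and
$$\omega_1^{\mix}\Big(\sum_{k<m}a_kg_k;\frac1{L_m},\frac1{L_m}\Big)_2\le a_mm^{-2}.$$
Let $g=\sum_ma_mg_m$. Suppose that the supremum in (2) is finite for some $f$ and $r$; from now on the constants may depend on it. Since $\omega_r^{\mix}\lesssim\omega_1^{\mix}$ and $\sum_{k>m}a_k\sqrt k\lesssim a_mm^{-2}$, for $t_1,t_2\le1/L_m$ we have
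\begin{equation}\label{eq:mixf}
\omega_r^{\mix}(f;t_1,t_2)_\infty\lesssim a_m\Big(m^{-2}+\sqrt m\,\min\big(1,L_m^2M^{m+1}t_1t_2\big)\Big).
\end{equation}

We need an estimate of Jackson type. If $R$ is a trigonometric polynomial with spectrum in $\{|n_1|\ge1/t_1,\ |n_2|\ge1/t_2\}$, then
\begin{equation}\label{eq:jack}
\Big|\int_{\T^2}fR\Big|\lesssim\omega_r^{\mix}(f;t_1,t_2)_\infty\norm R_1 .
\end{equation}
Indeed, take a Schwartz function $\psi$ with $\widehat\psi(0)=1$ and $\supp\widehat\psi\subset[-1,1]$. The function
$$\iint_{\R^2}\Delta^r_{y_1t_1e_1}\Delta^r_{y_2t_2e_2}f\ \psi(y_1)\psi(y_2)\,dy_1dy_2$$
has the same Fourier coefficients as $f$ on that set. The mixed difference under the integral is bounded by $(1+|y_1|)^r(1+|y_2|)^r\omega_r^{\mix}(f;t_1,t_2)_\infty$, and \eqref{eq:jack} follows.

Fix $m$ and real numbers $\vartheta_j$, and let $c_j(x)=\cos(2\pi\ip{\lambda_{m,j}}x+\vartheta_j)$. Grouping the terms of the Riesz product by their first and last factors, we get
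$$\prod_{j=1}^m(1+c_j)-1=\sum_{j=1}^mc_j+\sum_{i<j}R_{ij},\qquad R_{ij}=c_ic_j\prod_{i<k<j}(1+c_k).$$
Since $M\ge4$, the left-hand side has $L^1$ norm at most $2$ and spectrum in $\{|n_1|,|n_2|\ge L_m\}$. Likewise $\norm{R_{ij}}_1\le1$, and on the spectrum of $R_{ij}$
$$|n_1|\ge\tfrac12L_mM^j,\qquad|n_2|\ge\tfrac12L_mM^{m+1-i}.$$
For the corresponding $t_1,t_2$ we have $L_m^2M^{m+1}t_1t_2=4M^{i-j}\le4m^{-2}$. Thus \eqref{eq:mixf} and \eqref{eq:jack} give
$$\Big|\int_{\T^2}f\sum_{j=1}^mc_j\Big|\lesssim a_m\sqrt m+m^2\cdot a_mm^{-3/2}\lesssim a_m\sqrt m .$$
Apply this with $\vartheta_j=\arg\widehat f(\lambda_{m,j})$, and again with all phases shifted by $\pi/2$. Combining the two bounds, we obtain
$$m\,a_m\le\sum_{j=1}^m|\widehat f(\lambda_{m,j})|\lesssim a_m\sqrt m,$$
which is impossible for large $m$.
\end{proof}

\end{document}
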